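\documentclass{llncs}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Po}{\mathrm{Po}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Tight Thresholds for Cuckoo Hashing via Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the threshold theorem for offline cuckoo hashing. In this problem each of $n$ keys picks $k\ge3$ out of $m$ buckets at random, and every key must be stored in one of its buckets, with no bucket used twice. The theorem provides a constant $c_k$ such that, with high probability, this is possible at any fixed load $n/m$ below $c_k$ and impossible at any fixed load above it. We mix in keys that have a single choice, and use the fact that the expected number of keys left out is a convex function of the two loads. Both halves of the theorem then follow by comparison with ordinary balls and bins. The only results quoted are Hall's theorem and the Efron--Stein inequality. The same argument gives the known thresholds for larger buckets and for random $k$-XORSAT.
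\end{abstract}

\section{Introduction}

Suppose that a table has $m$ buckets of capacity one, and that each of $n$ keys independently selects a uniformly random set of $k\ge3$ buckets. A \emph{placement} assigns to every key one of its selected buckets, with different keys receiving different buckets. Offline $k$-ary cuckoo hashing works precisely when a placement exists. Dietzfelbinger, Goerdt, Mitzenmacher, Montanari, Pagh and Rink~\cite{DGMMPR} showed that this property has a sharp threshold in the load $n/m$, at a constant they call $c_{k,2}$. In this paper we give an elementary proof of their theorem for all $k\ge3$. The threshold arises in the form
\[
c_k=\inf_{0<x<1}\frac{x+(1-x)\ln(1-x)}{x^k}.
\]

Several proofs are known. The one in~\cite{DGMMPR} reduces the problem to random $k$-XORSAT, whose threshold is found by a second moment calculation on the 2-core of a random hypergraph~\cite{DM,PS}. At the same time, Fountoulakis and Panagiotou~\cite{FP} proved the theorem by large deviation estimates for subgraphs of the core, and Frieze and Melsted~\cite{FM} by analyzing the Karp--Sipser algorithm. Bordenave, Lelarge and Salez~\cite{BLS} and Lelarge~\cite{Lel} later derived it from Gibbs measures on infinite trees. For XORSAT there are also the proof of Ayre et al.~\cite{ACGM}, based on the Aizenman--Sims--Starr scheme, and the simplified proof of Coja-Oghlan, Kang, Krieg and Rolvien~\cite{CKKR}, which combines message passing with a moment computation.

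Our proof uses no cores, local limits or message passing, and its only counting step is a union bound over small sets. The idea is as follows. Let $X$ be the fraction of buckets that cannot be freed by rearranging the stored keys. A new key with $k$ choices is rejected with probability about $X^k$, and a new key with one choice is rejected with probability $X$. Convexity, which we take from work of Dughmi, Roughgarden and Yan on auctions~\cite{DRY}, lets us compare these two probabilities. At load $c$ it gives
\[
c_k\,(\E X)^k\le c\,\E[X^k].
\]
So for $c<c_k$ the variable $X$ cannot be concentrated around a positive value. But $X^k$ is the growth rate of a concentrated quantity, the number of keys left out, and this forces $X$ to vanish.

The argument extends in two directions with little change: to buckets that hold several keys, and to $k$-XORSAT. In particular we recover the equality of the thresholds for cuckoo hashing and XORSAT found in~\cite{DGMMPR}.

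Section~\ref{sec:background} collects the facts we need, with proofs. Section~\ref{sec:main} proves the threshold theorem, and Section~\ref{sec:larger} treats larger buckets. The appendix deals with XORSAT and is not used elsewhere.

\section{Technical background on deficiency}\label{sec:background}

The facts in this section are known in substance. See~\cite{LP} for deficiency in bipartite graphs. Lemma~\ref{lem:add}(b) and the convexity in Proposition~\ref{prop:convex} adapt the proof in~\cite[Sect.~4.3]{DRY} that the expected rank of a Poisson sample from a matroid is concave in the intensities. Throughout, $k$ is fixed and $m\to\infty$, and ``with high probability'' means with probability $1-o(1)$.

We identify a key with its set of buckets, which may be any nonempty subset of $[m]=\{1,\dots,m\}$. Let $K$ be a finite multiset of keys, and write $K+a$ for $K$ with one more copy of $a$. For $S\subseteq[m]$ let $n_K(S)$ be the number of keys of $K$ contained in $S$. The \emph{deficiency} of $K$ is
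\[
D(K)=\max_{S\subseteq[m]}\bigl(n_K(S)-|S|\bigr)\ge0 .
\]
Hall's theorem~\cite{Hall} says that a placement exists if and only if, for every $j$, any $j$ keys together have at least $j$ buckets. This is the condition $D(K)=0$.

Since $n_K(S\cup T)+n_K(S\cap T)\ge n_K(S)+n_K(T)$, the union of two maximizing sets is again maximizing. Hence there is a largest maximizer $B(K)$, which we call the set of \emph{blocked} buckets.

\begin{lemma}\label{lem:add}
Let $K$ be a multiset of keys.
\begin{itemize}
\item[{\rm(a)}] If $a\subseteq B(K)$, then $D(K+a)=D(K)+1$ and $B(K+a)=B(K)$. Otherwise $D(K+a)=D(K)$ and $B(K+a)\supseteq B(K)$.
\item[{\rm(b)}] The symmetric matrix
\[
H_K(a,b)=D(K+a+b)-D(K+a)-D(K+b)+D(K),
\]
indexed by all possible keys $a,b$, is positive semidefinite.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Adding $a$ raises $n_K(S)$ by one for the sets $S\supseteq a$ and changes nothing else. If $a\subseteq B(K)$, the maximum rises by one, and the new maximizers are the old ones that contain $a$. If not, no old maximizer contains $a$. As all values are integers, the maximum is then unchanged, and $B(K)$ still attains it.

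(b) By (a),
\[
H_K(a,b)=\mathbf 1[b\subseteq B(K+a)]-\mathbf 1[b\subseteq B(K)]\in\{0,1\},
\]
so row $a$ is determined by $B(K+a)$. If $H_K(a,b)=H_K(b,a)=1$, then (a) gives $B(K+a)=B(K+a+b)=B(K+b)$, and rows $a$ and $b$ coincide. The symmetric relation $H_K(a,b)=1$ is therefore transitive. Thus $H_K$ consists of disjoint all-ones diagonal blocks, with zeros elsewhere. \qed
\end{proof}

We now turn to random keys. Let $G_n$ consist of the first $n$ terms of a sequence of independent uniform $k$-subsets of $[m]$. This is the instance we care about. Write $\Po(\lambda)$ for a Poisson variable of mean $\lambda$. For $c,t\ge0$, let $K_{c,t}$ consist of $\Po(cm)$ uniform $k$-sets and $\Po(tm)$ uniform singletons, all choices being independent, and put
\[
F(c,t)=\frac1m\,\E D(K_{c,t}).
\]
The dependence of $F$ on $m$ is suppressed. Let $X=X(K)=|B(K)|/m$, and let $Y=Y(K)$ be the fraction of all $k$-sets that lie inside $B(K)$. Comparing sampling with and without replacement gives
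\begin{equation}\label{eq:XY}
X^k-k^2/m\le Y\le X^k .
\end{equation}

\begin{proposition}\label{prop:convex}
The function $F$ is smooth and jointly convex on $[0,\infty)^2$, and
\[
\partial_cF(c,t)=\E Y(K_{c,t}),\qquad \partial_tF(c,t)=\E X(K_{c,t}).
\]
\end{proposition}

\begin{proof}
As $D(K)\le|K|$, the function $e^{(c+t)m}F(c,t)$ is an everywhere convergent power series. For $f$ of at most linear growth, termwise differentiation gives
\[
\frac{d}{d\lambda}\E f(\Po(\lambda))=\E\bigl[f(\Po(\lambda)+1)-f(\Po(\lambda))\bigr].
\]
So $\partial_cF$ and $\partial_tF$ are the expected increases of $D$ when a random $k$-set or a random singleton is added. By Lemma~\ref{lem:add}(a) these are $\E Y$ and $\E X$. Applying the rule again, the second derivative of $F$ in a direction $(\xi,\eta)\in\mathbb R^2$ is
\[
m\,\E\sum_{a,b}w_aw_b\,H_{K_{c,t}}(a,b),
\]
where $w_a=\xi/\binom mk$ for $k$-sets, $w_a=\eta/m$ for singletons, and $w_a=0$ otherwise. This is nonnegative by Lemma~\ref{lem:add}(b). \qed
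\end{proof}

For concentration we use the Efron--Stein inequality~\cite{ES,Steele} in the following form. If a function of $n$ independent, identically distributed variables changes by at most $1$ whenever one variable is changed, then its variance is at most $n/2$.

\begin{lemma}\label{lem:conc}
Fix $c>0$ and let $n=\lceil cm\rceil$. For both $K=G_n$ and $K=K_{c,0}$ we have
\[
\E\,|D(K)-mF(c,0)|=O(\sqrt m).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:add}(a), replacing a key changes $D$ by at most $1$, so $\Var D(G_n)\le n/2$. Realize $K_{c,0}$ as $G_N$ with an independent $N=\Po(cm)$. Then $\E|D(G_N)-D(G_n)|\le\E|N-n|=O(\sqrt m)$. The triangle inequality gives both claims. \qed
\end{proof}

When $c=0$ we are simply throwing balls into bins. Each bucket receives $\Po(t)$ singletons, so
\[
F(0,t)=\E\max\{\Po(t)-1,0\}=t-1+e^{-t}.
\]
For $0\le x\le1$ we define
\begin{equation}\label{eq:u}
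u(x)=\sup_{t\ge0}\bigl(tx-F(0,t)\bigr),\qquad\text{and}\qquad c_k=\inf_{0<x\le1}\frac{u(x)}{x^k}.
\end{equation}
For $x<1$ the supremum is attained where $1-e^{-t}=x$, which gives $u(x)=x+(1-x)\ln(1-x)$. Also $u(1)=1$, so $c_k\le1$.

It remains to match $c_k$ with the constant of~\cite{DGMMPR}. For $Z=\Po(\beta)$ let
\[
p(\beta)=\Pr[Z\ge1],\qquad q(\beta)=\Pr[Z\ge2],\qquad
g=\frac{\beta}{k\,p^{k-1}},\qquad Q=\frac{\beta p}{q}.
\]
For $c>\min g$ let $\beta(c)$ be the largest solution of $g(\beta)=c$. Then $c_{k,2}$ is defined as the unique $c$ with $Q(\beta(c))=k$.

\begin{proposition}\label{prop:constant}
For $k\ge3$ we have $c_k=c_{k,2}$.
\end{proposition}

\begin{proof}
We have $Q=\E[Z\mid Z\ge2]$ and $\beta Q'=\Var[Z\mid Z\ge2]>0$. So $Q$ increases from $2$ to $\infty$, and equals $k$ at exactly one point $\beta_0$. Since $u(p(\beta))=q(\beta)$, the constant $c_k$ is the infimum of $h=q/p^k$. From $q'=\beta p'$ we get $h'/h=(Q-k)\,p'/p$, and hence $c_k=h(\beta_0)$. Finally $g=hQ/k$, so $g(\beta_0)=c_k$ and $g'>0$ on $[\beta_0,\infty)$. Thus $c_k>\min g$ and $\beta(c_k)=\beta_0$. \qed
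\end{proof}

For example, $c_3\approx0.91794$, $c_4\approx0.97677$ and $c_5\approx0.99244$, as tabulated in~\cite{DGMMPR}.

\section{The threshold for $k$-ary cuckoo hashing}\label{sec:main}

We first show that the deficiency is linear above $c_k$. To do so we gradually exchange the $k$-sets for singletons.

\begin{proposition}\label{prop:above}
If $c>c_k$, then $\liminf_{m\to\infty}F(c,0)>0$.
\end{proposition}

\begin{proof}
Choose $x\in(0,1]$ with $cx^k>u(x)$, and let $\tau=kx^{k-1}$. The $k$th power is convex, so $X^k-\tau X\ge x^k-\tau x$. By Proposition~\ref{prop:convex} and~\eqref{eq:XY}, at every point
\[
\partial_cF-\tau\,\partial_tF\ge x^k-\tau x-k^2/m .
\]
Integrating along the segment from $(0,c\tau)$ to $(c,0)$ and using~\eqref{eq:u}, we obtain
\[
F(c,0)\ge F(0,c\tau)-c\tau x+cx^k-o(1)\ge cx^k-u(x)-o(1),
\]
as required. \qed
\end{proof}

Below $c_k$ we study the probability that a new key is rejected. Let
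\[
y(c)=\limsup_{m\to\infty}\,\partial_cF(c,0)=\limsup_{m\to\infty}\,\E Y(K_{c,0})\in[0,1].
\]

\begin{proposition}\label{prop:below}
If $0<c<c_k$, then $y(c)=0$.
\end{proposition}

\begin{proof}
It suffices to show that
\begin{equation}\label{eq:step}
y(c)\le (c/c_k)^{1/k}\,y(c')\qquad\text{whenever } 0<c<c' .
\end{equation}
Indeed, fix $c'\in(c,c_k)$, cut $[c,c']$ into $r$ intervals, and apply~\eqref{eq:step} to each. This gives $y(c)\le(c'/c_k)^{r/k}$ for every $r$, and so $y(c)=0$.

To prove~\eqref{eq:step}, let $K=K_{c,0}$, $X=X(K)$ and $Y=Y(K)$. The convex function $F$ lies above its tangent plane at $(c,0)$. Hence for all $t\ge0$,
\[
F(0,t)\ge F(c,0)-c\E Y+t\E X .
\]
Since $F(c,0)\ge0$, the definitions~\eqref{eq:u} yield
\begin{equation}\label{eq:tangent}
c_k(\E X)^k\le u(\E X)\le c\E Y .
\end{equation}

Next let $\delta=c'-c$, and add $\Po(\delta m)$ fresh random $k$-sets to $K$. The result $K'$ is distributed as $K_{c',0}$. Put
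\[
W=\frac{D(K')-D(K)}{\delta m}.
\]
Every fresh key inside $B(K)$ raises the deficiency by one, so $\E[W\mid K]\ge Y$. Convexity gives $\E W=(F(c',0)-F(c,0))/\delta\le\partial_cF(c',0)$, and Lemma~\ref{lem:conc} gives $\E|W-\E W|=o(1)$. As $X$ is determined by $K$ and lies in $[0,1]$, it follows that
\begin{equation}\label{eq:sprinkle}
\E[XY]\le\E[XW]\le\E X\cdot\partial_cF(c',0)+o(1).
\end{equation}

By~\eqref{eq:XY} we have $XY\ge Y^{1+1/k}$. Combining Jensen's inequality with \eqref{eq:sprinkle} and~\eqref{eq:tangent}, we get
\[
(\E Y)^{1+1/k}\le\E[XY]\le(c/c_k)^{1/k}\,(\E Y)^{1/k}\,\partial_cF(c',0)+o(1).
\]
Taking upper limits gives $y(c)^{1+1/k}\le(c/c_k)^{1/k}\,y(c)^{1/k}\,y(c')$, which implies~\eqref{eq:step}. \qed
\end{proof}

We can now prove the main result, which is Theorem~2 of~\cite{DGMMPR}.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $c>0$, and let $m\to\infty$. For $n$ keys with $k$ random choices each, the following hold with $c_k=c_{k,2}$.
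\begin{itemize}
\item[{\rm(a)}] If $n/m\ge c>c_k$, then with high probability there is no placement.
\item[{\rm(b)}] If $n/m\le c<c_k$, then with high probability there is a placement.
\end{itemize}
\end{theorem}

\begin{proof}
For (a), Proposition~\ref{prop:above}, Lemma~\ref{lem:conc} and Markov's inequality show that with high probability $D(G_n)\ge D(G_{\lceil cm\rceil})=\Omega(m)$.

For (b), fix $c'\in(c,c_k)$ and realize $K_{c',0}$ as $G_N$ with $N=\Po(c'm)$. Proposition~\ref{prop:below} and~\eqref{eq:XY} give $\E[X(G_N)^k]\to0$. With high probability $N\ge n$, and then $B(G_n)\subseteq B(G_N)$ by Lemma~\ref{lem:add}(a). Hence $|B(G_n)|\le m/15$ with high probability.

Being a maximizer, $B(G_n)$ contains at least as many keys as buckets. Since $n\le m$ and $k\ge3$, the probability that some set of $s$ buckets contains at least $s$ keys is at most
\[
\binom ms\binom ns\Bigl(\frac sm\Bigr)^{ks}
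\le\Bigl(\frac{em}s\Bigr)^{2s}\Bigl(\frac sm\Bigr)^{3s}
=\Bigl(\frac{e^2s}m\Bigr)^{s}
\le\frac{e^2s}{m}\,2^{1-s}
\]
for $1\le s\le m/15$. These bounds sum to $O(1/m)$. So with high probability $B(G_n)$ is empty. In that case $D(G_n)=0$, and Hall's theorem provides a placement. \qed
\end{proof}

Some remarks on the origin of the ideas are in order. Proposition~\ref{prop:above} is a simple case of the interpolation method~\cite{FL,BGT}, which was applied to the rank of sparse matrices in~\cite{CEGHR}. The two propositions are modeled on the Hamilton--Jacobi equation $\partial_cF=(\partial_tF)^k$. This view of mean-field models was developed by Mourrat~\cite{Mou}, and Chen, Mourrat and Xia~\cite{CMX} used joint convexity to identify the limit in problems of tensor inference. Inequality~\eqref{eq:sprinkle} is a form of the standard principle that the derivative of a concentrated convex function is usually concentrated. The bound for small sets is also standard; compare~\cite[Lemma~4.1]{FP}. Variational descriptions of the threshold appear in~\cite{BLS,Lel,CKKR}. What we have not found in earlier work is the tangent plane inequality~\eqref{eq:tangent} and its use to obtain the threshold.

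\section{Larger buckets}\label{sec:larger}

Now let each bucket hold $\ell\ge2$ keys. For $Z=\Po(\beta)$ redefine
\[
p(\beta)=\Pr[Z\ge\ell],\qquad q(\beta)=\ell\Pr[Z\ge\ell+1],
\]
and define $g$, $Q$ and $\beta(c)$ from them as before. The solution of $Q(\beta(c))=k$ is the constant $c_{k,\ell+1}$, which was conjectured in~\cite{DGMMPR} to be the threshold. This was already known for $k=2$~\cite{CSW,FR}, and was proved for $k\ge3$ by Fountoulakis, Khosla and Panagiotou~\cite{FKP}; see also~\cite{Lel}. Our argument covers these cases too.

\begin{theorem}
For $k\ge2$ and bucket capacity $\ell\ge2$, Theorem~\ref{thm:main} holds with $c_{k,\ell+1}$ in place of $c_k$.
\end{theorem}

\begin{proof}
Let $D(K)=\max_S(n_K(S)-\ell|S|)$. Splitting each bucket into $\ell$ slots and applying Hall's theorem shows that a placement exists if and only if $D(K)=0$. Now $F(0,t)=\E\max\{\Po(t)-\ell,0\}$, and we define $u$ and $c_k$ from this function by~\eqref{eq:u}. In particular $c_k\le u(1)=\ell$. Lemmas~\ref{lem:add} and~\ref{lem:conc} and Propositions~\ref{prop:convex}, \ref{prop:above} and~\ref{prop:below} hold with the same proofs. Two points remain.

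The first is the value of $c_k$. We have $\partial_tF(0,t)=p(t)$ and $q'=\beta p'$, whence $u(p(\beta))=\beta p(\beta)-F(0,\beta)=q(\beta)$. Moreover $Q=\E[Z\mid Z\ge\ell+1]/\ell$ has positive derivative, and increases from $(\ell+1)/\ell<k$ to $\infty$. The proof of Proposition~\ref{prop:constant} therefore gives $c_k=c_{k,\ell+1}$.

The second is the union bound. The set $B(G_n)$ now contains at least $\ell$ keys per bucket. Since $n\le\ell m$ and $k\ell\ge\ell+2$, the probability that some $s$ buckets contain at least $\ell s$ keys is at most
\[
\binom ms\binom n{\ell s}\Bigl(\frac sm\Bigr)^{k\ell s}\le\Bigl(\frac{e^{\ell+1}s}m\Bigr)^s .
\]
The sum over $1\le s\le m/(2e^{\ell+1})$ is $O(1/m)$, and we conclude as before. \qed
\end{proof}

\section{Conclusion}

The threshold for offline cuckoo hashing can be read off from the single-choice case, using the convexity and concentration of the deficiency. The same reasoning applies to larger buckets and to XORSAT. It does not give the width of the transition, and we have not treated the irregular numbers of choices or the placement algorithm that are also studied in~\cite{DGMMPR}.

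\appendix

\section{The threshold for $k$-XORSAT}

Regard each key as a vector in $\mathrm{GF}(2)^m$. A random $k$-XORSAT instance is the linear system whose rows are the keys of $G_n$ and whose right-hand sides are independent random bits.

\begin{theorem}
Fix $k\ge3$ and $c>0$, and let $c_k=c_{k,2}$.
\begin{itemize}
\item[{\rm(a)}] If $n/m\ge c>c_k$, then with high probability the system has no solution.
\item[{\rm(b)}] If $n/m\le c<c_k$, then with high probability its rows are linearly independent, so it has a solution.
\end{itemize}
\end{theorem}

\begin{proof}
Write $\langle K\rangle$ for the span of $K$, and redefine
\[
D(K)=|K|-\rank K,\qquad B(K)=\{v\in[m]:\{v\}\in\langle K\rangle\}.
\]
Let $X=|B(K)|/m$, and let $Y$ be the fraction of $k$-sets that lie in $\langle K\rangle$. Now $D(K+a)-D(K)=\mathbf 1[a\in\langle K\rangle]$. So $H_K(a,b)$ is the indicator of $b\in\langle K+a\rangle\setminus\langle K\rangle$. When it equals $1$ we have $\langle K+a\rangle=\langle K+b\rangle$, so $H_K$ is positive semidefinite as before.

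Proposition~\ref{prop:convex}, Lemma~\ref{lem:conc}, the formula $F(0,t)=t-1+e^{-t}$ and the lower bound in~\eqref{eq:XY} thus remain valid, and with them Proposition~\ref{prop:above}. In case (a) we get $D(G_n)=\Omega(m)$ with high probability. Given its rows, the system is solvable with probability $2^{-D(G_n)}$, which proves (a).

For (b) we need a substitute for the upper bound in~\eqref{eq:XY}. We get one by adding a few singletons, a technique known as pinning~\cite{Mon,ACGM,CEGHR}. Let $K^{(j)}$ be $K_{c,0}$ together with $j$ random singletons, and let $x_j=\E X(K^{(j)})$. This sequence is nondecreasing and lies in $[0,1]$. Pick $v_1,\dots,v_k\in[m]$ independently and uniformly. Suppose they are distinct, $\{v_1,\dots,v_k\}\in\langle K^{(j)}\rangle$, and $v_i\notin B(K^{(j)})$. Then $v_i$ enters $B$ when the other $k-1$ elements are added as singletons. For each $i$ this last event has probability $x_{j+k-1}-x_j$. Therefore
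\[
\E\bigl[Y(K^{(j)})-X(K^{(j)})^k\bigr]\le k\,(x_{j+k-1}-x_j)+k^2/m .
\]
Since $\int_0^\infty\Pr[\Po(tm)=j]\,dt=1/m$ for every $j$, with $J=\Po(tm)$ we have
\[
\int_0^\infty\E[x_{J+k-1}-x_J]\,dt=\frac1m\sum_{j\ge0}(x_{j+k-1}-x_j)\le\frac{k-1}m .
\]
So the integrand is at most $km^{-1/2}$ at some $t_m\le m^{-1/2}$. For $K=K_{c,t_m}$ we conclude that
\begin{equation}\label{eq:pin}
\E Y\le\E[X^k]+o(1).
\end{equation}

We repeat the proof of Proposition~\ref{prop:below} with this $K$. The tangent plane at $(c,t_m)$ gives $c_k(\E X)^k\le c\E Y+t_m$ in place of~\eqref{eq:tangent}. Every fresh key in $\langle K\rangle$ raises $D$ by one, and deleting the singletons from $K$ and $K'$ changes $W$ by an amount whose expected absolute value is at most $t_m/\delta=o(1)$. Hence~\eqref{eq:sprinkle} still holds. The lower bound in~\eqref{eq:XY}, Jensen's inequality and~\eqref{eq:pin} give
\[
\E[XY]\ge\E[X^{k+1}]-o(1)\ge(\E Y)^{1+1/k}-o(1).
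\]
As before, these three facts imply $\limsup\E Y\le(c/c_k)^{1/k}y(c')$. Adding singletons only enlarges the span, so $y(c)\le\limsup\E Y$. This proves~\eqref{eq:step}, and so $y$ vanishes on $(0,c_k)$.

Finally let $n\le cm$ and $c<c'<c_k$. A given row of $G_n$ lies in the span of the others with probability
\[
\E Y(G_{n-1})\le\E Y(K_{c',0})+\Pr[\Po(c'm)<n]=o(1).
\]
By Markov's inequality, for any fixed $\varepsilon>0$, with high probability at most $\varepsilon m$ rows have this property. In that case any nonempty set of rows with sum zero has size $s\le\varepsilon m$. Such a set uses each of its variables at least twice, so its rows lie within a set of $r=\lfloor ks/2\rfloor$ variables. For $\varepsilon\le2/k$, the probability that $s$ such rows exist is at most
\[
\binom ns\binom mr\Bigl(\frac rm\Bigr)^{ks}
\le\Bigl(\frac{em}s\Bigr)^s\Bigl(\frac{eks}{2m}\Bigr)^{ks/2}
\le\bigl(C\sqrt{s/m}\,\bigr)^s,\qquad C=e\,(ek/2)^{k/2}.
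\]
If also $C\sqrt\varepsilon\le1/2$, the sum over $1\le s\le\varepsilon m$ is $O(m^{-1/2})$. This proves (b). \qed
\end{proof}

\end{document}
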